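# The $BC_n$ Sutherland models that arise from Hermann actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Pusztai obtained the trigonometric $BC_n$ Sutherland Hamiltonian with integer parameters by reducing the Laplacian of $U(N)$. They asked which coupling constants can be obtained from compact Lie groups in general. We answer this question for $BC_n$ and $A_n$ in every rank, for all Hermann actions and all representations that give a scalar reduction. Besides the integer parameters, there are half-integer families in every rank and exceptional families in ranks at most five.

## 1. Introduction

Consider
$$
\mathcal H_n(a,b,c)=-\frac12\Delta+\sum_{i<j}\Big(\frac{a(a+1)}{\sin^2(q_i-q_j)}+\frac{a(a+1)}{\sin^2(q_i+q_j)}\Big)+\frac12\sum_j\Big(\frac{b^2-\frac14}{\sin^2q_j}+\frac{c^2-\frac14}{\cos^2q_j}\Big).
$$
We normalize $a\ge-\frac12$ and $b,c\ge0$, and put $a=0$ if $n=1$. The substitution $q_j\mapsto\frac\pi2-q_j$ exchanges $b$ and $c$. The $B_n$, $C_n$ and $D_n$ models are the cases $c=\frac12$, $b=c$ and $b=c=\frac12$.

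### Setting

Let $Y$ be a compact connected Lie group with Lie algebra $\mathfrak y$ and a bi-invariant metric. Let $\sigma,\tau$ be isometric involutive automorphisms, not necessarily commuting. A *Hermann action* is the action $(g,h)\cdot y=gyh^{-1}$ of an open subgroup $G\subset Y^\sigma\times Y^\tau$.

This covers the symmetric subgroups $G\subset Y\times Y$ defined by arbitrary isometric involutions of $Y\times Y$, and in particular conjugation. Indeed, one can let $G\times\operatorname{diag}Y$ act on $Y\times Y$ and consider functions of $y_1y_2^{-1}$.

Let $\mathfrak a$ be maximal abelian in $\mathfrak y^{-\sigma}\cap\mathfrak y^{-\tau}$. The torus $\exp\mathfrak a$ meets all orbits orthogonally [HPTT]. Let $K\subset G$ be its pointwise stabilizer. Let $V$ be a finite-dimensional unitary $G$-module with $\dim V^K=1$. Passing to the submodule generated by $V^K$, we may assume $V$ irreducible. The Laplacian on equivariant functions $Y\to V$ then reduces to a scalar Schrödinger operator $-\Delta_{\rm red}$ on $\mathfrak a$, recalled in (2.1).

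Call an operator *realizable* if, as a differential expression, it equals some such $-\Delta_{\rm red}$ up to a Euclidean similarity, a positive factor and an additive constant.

### Previous results

* The trivial module gives couplings determined by root multiplicities [OP, Hoo]. This includes $a=-\frac12$, from real Grassmannians [JC].
* Characters and small types of the isotropy group are treated in [HS, OS]. Radial parts for noncompact symmetric subgroups, with rank-two orthogonal examples, are treated in [SI].
* Etingof, Frenkel and Kirillov [EFK] realized the $A_n$ model with all integer couplings.
* Oblomkov [Ob] and Fehér–Pusztai [FP] realized $\mathcal H_n(a,b,c)$ for all $a,b,c\in\mathbb Z_{\ge0}$.

Section 5 of [FP] notes that the $B_n$ and $D_n$ models do not arise from that construction, and poses the problem of determining all realizable couplings. I know of no earlier solution.

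### Results

**Theorem 1.** $\mathcal H_n(a,b,c)$ is realizable if and only if $2a,2b,2c\in\mathbb Z$ and, after possibly exchanging $b$ and $c$, one of the following holds.

* **(I)** $a,b,c\in\mathbb Z$.
* **(II)** $a\in\{-\frac12,0,\frac12\}$; or $n=2$ and $a\notin\mathbb Z$.
* **(III)** $n\in\{2,3\}$, $a\in\mathbb Z$, $b=\frac12$ and $c\in\mathbb Z\cup\{\frac12\}$.
* **(IV)** The parameters appear in the following table.

| $n$ | $(a,b)$ | $c$ |
|---|---|---|
| $2,3$ | $(1,\frac32)$, $(2,\frac32)$ | integer |
| $2$ | $(1,\frac52)$ | integer |
| $3$ | $(1,\frac52)$ | odd integer |
| $4,5$ | $(1,\frac12)$ | integer |

Case (I) is the theorem of [Ob, FP]. The "only if" statement is new. To my knowledge, so are the family $a=\frac12$ for $n\ge3$, the rank-three family in (III) with $c\in\mathbb Z$, and the families (IV), apart from isolated members given by the trivial module.

The proof starts from a result valid for every Hermann action. It confirms the expectation in [FP, §5] that $\dim V^K=1$ always leads to a solvable many-body model.

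**Theorem 2.** If $\dim V^K=1$, then $-\Delta_{\rm red}$ is a Sutherland operator of a possibly reducible, possibly non-reduced root system. More precisely,
$$
-\Delta_{\rm red}=-\Delta+\sum_H\frac{k_H(k_H-1)}{\operatorname{dist}(q,H)^2}+\text{const},\qquad k_H=\ell_H+\frac{m_H}2 .
$$
Here $H$ runs over the walls of an affine reflection group on $\mathfrak a$, the integer $m_H\ge1$ is the drop in orbit dimension along $H$, and $\ell_H\in\mathbb Z_{\ge0}$. Both $m_H$ and $\ell_H$ are invariant under the reflection group.

**Theorem 3.** Let $n\ge3$ and $a\ge-\frac12$. The operator $-\frac12\Delta+\sum_{i<j}a(a+1)/\sin^2(q_i-q_j)$ on $\{\sum q_i=0\}\subset\mathbb R^n$ is realizable if and only if $a\in\mathbb Z_{\ge0}\cup\{\pm\frac12\}$.

We classify the operators, not all pairs $(G,V)$ that produce them. For exceptional root systems we prove only Theorem 2.

## 2. Proof of Theorem 2

Fix a unit vector $v\in V^K$. Let $T_i$ be a basis of a complement to $\operatorname{Lie}K$ in $\mathfrak g=\operatorname{Lie}G$. Let $(b_{ij})$ be the Gram matrix of the corresponding vector fields at $e^q$, let $(b^{ij})$ be its inverse, and put $\delta=\det(b_{ij})^{1/2}$. By [FP, Proposition 2.1],
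$$
-\Delta_{\rm red}=-\Delta+\delta^{-1/2}\Delta(\delta^{1/2})+\sum b^{ij}\langle T_iv,T_jv\rangle. \tag{2.1}
$$

**Walls.** Put $\sigma_q=\sigma e^{2\operatorname{ad}q}$ and $\theta_q=\tau\sigma_q$. Identify the stabilizer $G_q$ of $e^q$ with its projection to the second factor. Its Lie algebra, and the left-translated normal space to the orbit, are
$$
\mathfrak g_q=\mathfrak y^{\sigma_q}\cap\mathfrak y^\tau,\qquad N_q=\mathfrak y^{-\sigma_q}\cap\mathfrak y^{-\tau}.
$$
Thus $\mathfrak y^{\theta_q}=\mathfrak g_q\oplus N_q$ is a symmetric pair with Cartan subspace $\mathfrak a$. We call it *the pair at $q$*. The group $G_q$ acts on it by $\operatorname{Ad}$, and $K$ is the subgroup fixing $\mathfrak a$ pointwise.

Call a nonconstant affine function $f=\alpha+\phi$ on $\mathfrak a$, with $\alpha$ linear, an *affine root* if
$$
\mathfrak y_f=\{X\in\mathfrak y_{\mathbb C}:[q,X]=i\alpha(q)X\text{ for all }q\in\mathfrak a,\ \theta_0X=e^{2i\phi}X\}\ne0.
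$$
The restricted roots of the pair at $q$ are the linear parts of the affine roots vanishing at $q$. The *walls* are the zero sets of affine roots. Put $m_H=\sum\dim\mathfrak y_f$, summed over the affine roots vanishing on $H$, up to sign. At a generic point of $H$, the orbit dimension drops by $m_H$ and $\dim\mathfrak y^{\theta_q}$ rises by $2m_H$.

**The Gram matrix.** On $\mathfrak y\cap(\mathfrak y_f+\mathfrak y_{-f})$ we have $\operatorname{ad}q=\alpha(q)I$, where $I$ is an orthogonal complex structure anticommuting with $\tau$. Let $X_j$ be an orthonormal basis of the $\tau$-fixed part. Then the vectors $e^{-\phi I}X_j$ form a basis of the $\sigma$-fixed part.

The elements $P_j=(e^{-\phi I}X_j,0)$ and $Q_j=(0,X_j)$ of $\mathfrak g$ have left-translated vector fields $e^{-f(q)I}X_j$ and $-X_j$. Their Gram matrix is
$$
\begin{pmatrix}1&-\cos f\\-\cos f&1\end{pmatrix}.
$$
These blocks, for all $j$ and all $f$ modulo sign and $\pi\mathbb Z$, are mutually orthogonal. The remaining block comes from the centralizer of $\mathfrak a$ and is constant. Hence $\delta$ is proportional to $\prod|\sin f|^{\dim\mathfrak y_f}$. Each $2\times2$ block contributes
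$$
\frac{|(P_j+Q_j)v|^2}{4\sin^2(f/2)}+\frac{|(P_j-Q_j)v|^2}{4\cos^2(f/2)}
$$
to the last term of (2.1).

The element $X_{f,j}=P_j+Q_j$ stabilizes the wall $f=0$, and $X_{f+\pi,j}=Q_j-P_j$. Since $1/(4\sin^2(f/2))=\sum_{t\in\mathbb Z}(f+2\pi t)^{-2}$, the last term of (2.1) equals
$$
\text{const}+\sum_H\frac{C_H}{\operatorname{dist}(q,H)^2},\qquad C_H=\sum_{f}\sum_j\frac{|X_{f,j}v|^2}{|\nabla f|^2},
$$
where $f$ runs over the affine roots vanishing on $H$, up to sign.

**The coefficient $C_H$.** Let $p$ be generic in $H$. Then $N_p$ is the orthogonal sum of the direction space of $H$ and a space $N_H$ of dimension $m_H+1$. The restricted root system at $p$ has rank one, so $G_H:=G_p^0K$ is transitive on the unit sphere of $N_H$. The stabilizer of a unit normal $\nu\in\mathfrak a$ to $H$ is $K$.

Up to a scalar, $\Phi(g\nu)=gv$ is therefore the only equivariant map from this sphere to $V$. It follows that $\Phi$ is an eigenfunction of the round Laplacian, that is, a spherical harmonic of some degree $\ell_H$. Since $|\Phi|=1$, its eigenvalue $\ell_H(\ell_H+m_H-1)$ equals $|d\Phi|^2$.

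The vectors $[X_j,\nu]=-\alpha(\nu)IX_j$ form an orthogonal basis of the tangent space at $\nu$, with lengths $|\nabla f|$. Hence
$$
C_H=|d\Phi|^2=\ell_H(\ell_H+m_H-1).
$$

**The measure term.** The reflection in $H$ is induced by an element of $G_H$. This element normalizes $K$ and so preserves $\mathbb Cv$. Thus the reflections preserve the set of walls and the numbers $m_H,\ell_H$.

The set of walls is locally finite, and every wall has parallel walls. We apply the classification of affine reflection groups [Bou, Ch. VI]. After a change of origin, the walls and the $m_H$ are the zeros and vanishing orders of a product $\prod_{\alpha\in R_+}|\sin\alpha|^{2\mu_\alpha}$. Here $R$ is a possibly non-reduced root system and $\mu$ is Weyl-invariant.

This product is proportional to $\delta$. Indeed, their factors in each direction are absolute values of one-variable trigonometric polynomials with the same zeros. The ground-state identity for Sutherland operators [OP, HS] now gives
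$$
\delta^{-1/2}\Delta(\delta^{1/2})=\text{const}+\sum_H\frac{\frac{m_H}2(\frac{m_H}2-1)}{\operatorname{dist}(q,H)^2}.
$$
Finally, $\ell(\ell+m-1)+\frac m2(\frac m2-1)=k(k-1)$ for $k=\ell+\frac m2$. ∎

We will use two consequences repeatedly:

* $k_H\in\mathbb Z$ exactly when $m_H$ is even.
* A wall that is not a pole of the potential has $m_H=2$ and $\ell_H=0$.

## 3. Local constraints

We need three facts about irreducible compact symmetric pairs [Hel, Ch. X].

* **(S1)** In type $A_2$ the multiplicity is $1,2,4$ or $8$. It is $1$ only for $(\mathfrak{su}(3),\mathfrak{so}(3))$.
* **(S2)** In type $G_2$ all roots have the same multiplicity.
* **(S3)** If the Weyl group is not of type $A$ and all $m_H$ are even, the pair is of *group type* $(\mathfrak l\oplus\mathfrak l,\mathfrak l)$, with $\mathfrak l$ simple.

Suppose the root system at $p$ is irreducible, of any rank. Write $N_p=\mathfrak z\oplus\mathfrak n$, where $\mathfrak z\subset\mathfrak a$ is central and $\mathfrak n$ belongs to an irreducible pair. Let $\bar G$ and $\bar K$ be the images of $G_p^0K$ and $K$ in $O(\mathfrak n)$. Let $U$ be the $G_p^0K$-module generated by $v$.

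**Lemma 3.1.** $U$ is an irreducible $\bar G$-module and $U^{\bar K}=\mathbb Cv$.

*Proof.* The kernel of $G_p^0K\to\bar G$ fixes $\mathfrak a$, so it lies in $K$. It is normal and fixes $v$, so it acts trivially on $U$. Since $\dim V^K=1$, the vector $v$ lies in a single irreducible summand. ∎

**Lemma 3.2.** If the root system at $p$ is $A_2$ and its multiplicity is odd, then its walls have $k_H\in\{\frac12,\frac32\}$.

*Proof.* By (S1), $\mathfrak n$ is the space of traceless symmetric $3\times3$ matrices and $\bar G^0=SO(3)$. This module is absolutely irreducible and $SO(3)$ has no outer automorphisms, so $\bar G\subset SO(3)\times\{\pm1\}$. As $-1\notin W(A_2)$, the group $\bar K$ is the diagonal four-group in $SO(3)$.

Its fixed space in the spin $j$ module has dimension $\frac14(2j+1+3(-1)^j)$. This equals one only for $j=0$ and $j=3$. The first case gives $\ell_H=0$. In the second, $v=x_1x_2x_3$. A coordinate rotation group acts with weights $\pm2$ both on $v$ and on $N_H$, so $\ell_H=1$. ∎

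Now suppose the pair is of group type. Let $L$ be the adjoint group of $\mathfrak l$. Identify $\mathfrak n$ with $\mathfrak l$, and $\mathfrak a\cap\mathfrak n$ with the Lie algebra $\mathfrak t$ of a maximal torus $T$.

An element of $K$ either preserves or exchanges the two copies of $\mathfrak l$. Accordingly it acts on $\mathfrak n$ as $\varphi$ or $-\varphi$, with $\varphi\in\operatorname{Aut}\mathfrak l$. Call $p$ *twisted* if some element of $K$ exchanges the two copies. Since $K$ fixes $\mathfrak t$, Lemma 3.1 gives the following.

**Lemma 3.3.** If $p$ is not twisted, then $\bar K=T$ and $U^T=\mathbb Cv$. If $p$ is twisted and the longest Weyl element $w_0$ is $-1$ on $\mathfrak t$, then $\bar G=L\times\{\pm1\}$ and $\bar K=T\cup(-w_0)T$. In both cases $U$ is an irreducible $L$-module, and $\mathbb Cv$ is a full eigenspace of $w_0$ on $U^T$.

At a wall through such a point, $\ell_H$ is the spin of $v$ under the corresponding root subalgebra $\mathfrak{su}(2)$.

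## 4. One-dimensional eigenspaces of $w_0$

Let $L$ be of type $B_r$ or $C_r$, or of type $D_r$ with $r\ge4$ even. Let $\Lambda$ be the monoid of dominant weights in the root lattice. We write weights in the usual coordinates $\varepsilon_i$, omitting trailing zeros.

An *eigenline* is a one-dimensional eigenspace $\mathbb Cv$ of $w_0$ on the zero weight space $V_\lambda^T$. It is preserved by the Weyl group and by the Casimir operator of each root $\mathfrak{su}(2)$. So $v$ has a definite spin $\ell$ for the roots $\pm\varepsilon_i\pm\varepsilon_j$, and a definite spin $\ell'$ for the other roots.

Put $x=\ell(\ell+1)$ and $y=\ell'(\ell'+1)$. Evaluating the Casimir operator of $L$ on $v$ gives
$$
(\lambda,\lambda+2\rho)=2r(r-1)x+\begin{cases}ry&(B_r),\\4ry&(C_r),\\0&(D_r).\end{cases}\tag{4.1}
$$

**Lemma 4.1.** There are eigenlines with the following spins $(\ell,\ell')$:

* $(1,1)$ and $(2,1)$ in types $C_2$ and $C_3$;
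* $(1,0)$ in types $C_4$ and $C_5$;
* $(1,2)$ in type $B_3$.

*Proof.* Let $F_i$ be the $i$-th fundamental module of $Sp(k)$, with $F_0=\mathbb C$. We use skew duality for $Sp(r)\times Sp(k)$ [How]. For $\lambda\subset(k^r)$, the multiplicity in $V_\lambda$ of the $Sp(1)^r$-module with spins $(j_1,\dots,j_r)$ equals the multiplicity in $\bigotimes_iF_{k-2j_i}$ of the module whose diagram is the transposed complement of $\lambda$. For integer spins, $w_0$ acts on the corresponding zero weight vectors by $(-1)^{\sum j_i}$. Recall also that $F_k\otimes F_k=\bigoplus_{i=0}^kV_{(2^i)}$.

*Type $C_3$, $\lambda=(3,3)$, $k=3$.* We count copies of $F_3$. There are none in $F_3\otimes F_3\otimes F_1$, because $F_3\otimes F_1=V_{(2,1,1)}\oplus V_{(1,1)}$. There is one in $F_1^{\otimes3}$. So the odd eigenspace is a line with $\ell'=1$, and (4.1) gives $\ell=1$.

*Type $C_3$, $\lambda=(4,4,4)$, $k=4$.* We count invariants. The module $F_2$ does not occur in $F_4\otimes F_4$, $F_4$ or $F_0$. The module $F_2^{\otimes3}$ has exactly one invariant, the trace of the product. So the odd eigenspace is a line with $\ell'=1$, and (4.1) gives $\ell=2$.

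*Type $C_5$, $\lambda=(2^5)$, $k=2$.* Here $F_2$ is the vector module of $SO(5)$. Even total spin means an odd number of factors $F_2$, at most five. The only such invariant is the determinant. So the even eigenspace is a line with $\ell'=0$, and (4.1) gives $\ell=1$.

An eigenline of $C_r$ is also an eigenline, with the same spins, in the $C_{r-1}$-module it generates. Indeed, the last circle of $T$ acts trivially on that module, and the reflection in $\varepsilon_r$ acts on it by a scalar. This gives the cases $C_2$ and $C_4$.

*Type $B_3$, $\lambda=(3,3)$.* By Borel–Weil, $V_\lambda$ consists of the $SL_2$-invariant sextic functions on the $7\times2$ matrices with isotropic column space. Write the rows in a weight basis as $z_0,z_{\pm1},z_{\pm2},z_{\pm3}\in\mathbb C^2$. Put $A_i=z_iz_{-i}\in S^2\mathbb C^2$ and $h_i=z_i\wedge z_{-i}$. The isotropy condition reads $z_0^2+A_1+A_2+A_3=0$.

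Thus $V_\lambda^T$ consists of the cubic invariants in the $A_i$ and $h_i$. The element $w_0$ fixes $A_i$ and negates $h_i$. No invariant is linear in the $A_i$, so the only even cubic invariant is $\det(A_1,A_2,A_3)$. It is nonzero because $A_1,A_2,z_0$ can be chosen freely. Now (4.1) reads $42=12x+3y$, which forces $(\ell,\ell')=(1,2)$. ∎

For the converse we use two published results. Call $\lambda\in\Lambda$ *mixed* if $w_0$ has both eigenvalues on $V_\lambda^T$, and *pure* otherwise.

* **(Z1)** [BZ, How] For a simple group not of type $A$ or $G_2$, the only irreducible modules with one-dimensional zero weight space are the trivial module and the vector module of $B_r$.
* **(Z2)** [LS, Theorem 1.1] In our types, the pure weights are the elements of $\Lambda$ of the form $(k)$, $(1^i)$, $(1^{r-1},-1)$ or $(2,2)$, together with $(k,k)$ in $B_2$, $(2^r)$ in $C_3$ and $C_4$, and $(k,k,k,\pm k)$ in $D_4$.

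Both modules in (Z1) have $\ell=0$.

**Proposition 4.2.** Eigenlines with $\ell\ge1$ satisfy the following restrictions.

* In $B_2$ and $B_3$, $(\ell,\ell')$ is $(1,1)$ or $(1,2)$. The value $(1,2)$ requires $\lambda=(3,1)$ in $B_2$ and $\lambda=(3,3)$ in $B_3$.
* In $C_3$, $(\ell,\ell')$ is $(1,0)$, $(1,1)$ or $(2,1)$.
* In $C_4$, $(\ell,\ell')=(1,0)$. In $D_4$, $\ell=1$.
* In $B_4$, $C_6$ and $D_6$ there are none.

*Proof.* Call a weight *wide* if one of the two eigenspaces has dimension at least two. As in [LS, §4], we use the Cartan product $V_\mu\times V_\nu\to V_{\mu+\nu}$, which is equivariant and has no zero divisors. It shows that a wide weight plus any element of $\Lambda$ is wide. It also shows:

> $(*)$ If $\mu$ is mixed and $\nu$ is wide, then both eigenspaces for $\mu+\nu$ have dimension at least two.

In type $B$, the monoid $\Lambda$ is generated by the columns $(1^i)$. In types $C$ and $D$ it is generated by the columns of even length and the sums of two columns of odd length, together with $(1^{r-1},-1)$ in type $D$.

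*In the listed types, every nonzero $\nu\in\Lambda$ other than the weight $(1)$ of $B_r$ is wide.* By (Z1), the only alternative is that both eigenspaces are lines. In particular, the claim holds for pure weights. For even $r$, the element $w_0$ is a product of $r$ conjugate reflections, so it acts trivially on any Weyl-stable line. This excludes the alternative. For $r=3$, every mixed weight involves a generator other than $(1)$. All these generators are pure, except $(2,1,1)$ in $C_3$, whose zero weight space has dimension four. The claim follows.

Suppose now that $V_\lambda$ has an eigenline with $\ell\ge1$. By (Z1), $\lambda$ is mixed. By (Z2), a sum of two different pure generators is mixed. So $(*)$ leaves only these candidates:

* a mixed generator;
* a sum of two different pure generators;
* the first mixed multiple of a pure generator;
* in type $B$, a weight $(2)+(1^i)$ with $i\ge2$.

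In four of the types, the candidates and their values of $(\lambda,\lambda+2\rho)$ are as follows.

| Type | Right side of (4.1) | Candidates and values |
|---|---|---|
| $B_2$ | $4x+2y$ | $(2,1)$: 12; $(3,1)$: 20 |
| $B_3$ | $12x+3y$ | $(2,1)$: 18; $(2,1,1)$: 20; $(2,2,1)$: 26; $(3,1)$: 28; $(3,1,1)$ and $(2,2,2)$: 30; $(3,3)$: 42 |
| $C_3$ | $12x+12y$ | $(2,1,1)$: 24; $(3,1)$: 32; $(3,3)$: 48; $(3,3,2)$: 56; $(4,2,2)$: 60; $(4,4,4)$: 96 |
| $C_4$ | $24x+16y$ | $(2,1,1)$: 32; $(3,1)$: 40; $(2,2,1,1)$: 44; $(2,2,2)$ and $(3,1,1,1)$: 48; $(3,3)$: 60; $(3,3,3,3)$: 96 |

Solving (4.1) with $x\in\{2,6,12,\dots\}$ and $y\in\{0,2,6,\dots\}$ gives the stated spins and one extra solution, namely $(\ell,\ell')=(1,2)$ for $(4,4,4)$. That weight is wide, so its only eigenline is the one found in Lemma 4.1, which has spins $(2,1)$.

In types $D_4,B_4,C_6,D_6$, each candidate is contained in $(2^r)$, $(3,1^{r-1})$ or $(3,3)$, up to the sign of its last entry. So the left side of (4.1) is at most $48,54,108,84$ respectively.

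In $D_4$ this forces $\ell=1$. In $C_6$ and $D_6$ the right side is at least $120$. In $B_4$ the short root subalgebras generate $\mathfrak l$, so $\ell'\ge1$ and the right side is at least $56$. ∎

## 5. Constructions

Case (I) is [FP, Proposition 4.3]. We now realize the other cases.

### 5.1. Case (II)

Put $m_0=2b+1$ and $m_1=2c+1$. Let $Y$ be the special orthogonal group of $\mathbb R^n\oplus\mathbb R^{m_0}\oplus\mathbb R^{m_1}\oplus\mathbb R^n$. Take
$$
\sigma=\operatorname{Ad}\operatorname{diag}(1,1,-1,-1),\qquad\tau=\operatorname{Ad}\operatorname{diag}(1,1,1,-1),\qquad G=Y^\sigma\times Y^\tau .
$$
The element $e^q$ rotates by the angle $q_j$ the plane spanned by the $j$-th basis vectors of the two copies of $\mathbb R^n$.

The automorphism $\theta_q$ is conjugation by a matrix with eigenvalues $e^{\pm2iq_j}$, together with $1$ and $-1$ of multiplicities $m_0$ and $m_1$. Computing its centralizer gives the walls
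$$
q_i\pm q_j\in\pi\mathbb Z,\qquad q_j\in\pi\mathbb Z,\qquad q_j\in\tfrac\pi2+\pi\mathbb Z,
$$
with multiplicities $1,m_0,m_1$ respectively.

Pull $V$ back from the last factor $O(n)$ of $Y^\tau$. The image of $K$ in $O(n)$ is the group of all diagonal sign matrices. Write $\operatorname{Harm}_d$ for the harmonic polynomials of degree $d$ on $\mathbb R^n$. The $K$-fixed vectors of $\det\otimes\operatorname{Harm}_d$ are the polynomials that are odd in every variable. Hence $\dim V^K=1$ in each of these cases:

* $V$ is trivial. Put $\ell=0$.
* $V=\det\otimes\operatorname{Harm}_n$, with $v=x_1\cdots x_n$. Put $\ell=1$.
* $n=2$ and $V=\det\otimes\operatorname{Harm}_{2\ell}$ with $\ell\ge1$. Here $v=\operatorname{Im}(x_1+ix_2)^{2\ell}$.

The simultaneous rotation of the $(1,2)$-planes in the two copies of $\mathbb R^n$ stabilizes the wall $q_1=q_2$. It has weights $\pm2$ on $N_H$ and $\pm2\ell$ on $v$. So $\ell_H=\ell$ on this wall.

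At a generic point of a wall $q_j\in\frac\pi2\mathbb Z$, the $\mathfrak{so}(n)$-component of $\mathfrak g_q$ commutes with $\operatorname{diag}(\cos2q_i)$ and therefore vanishes. So $\ell_H=0$ there.

Theorem 2 now gives $\mathcal H_n(\ell-\frac12,b,c)$. The product of $n$ copies of the rank-one example gives $\mathcal H_n(0,b,c)$. This proves (II).

For Theorem 3, take $Y=PU(n)$, let $\sigma=\tau$ be complex conjugation, and put $G=PO(n)\times PO(n)$. The walls are $q_i-q_j\in\pi\mathbb Z$, with multiplicity one, and $K$ consists of the sign matrices modulo $\pm1$. The first two modules above descend to $PO(n)$. The same computation gives $a=\pm\frac12$.

### 5.2. The standard models

Consider the real or quaternionic Hermitian space $E\oplus E\oplus E'$, where $s\ge0$ and
$$
E=\mathbb R^d,\quad E'=\mathbb R^{2s},\quad d\in\{2n,2n+1\},\qquad\text{or}\qquad E=\mathbb H^n,\quad E'=\mathbb H^s .
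$$
Choose an isometry $J'$ of $E'$ with $J'^2=-1$, and put
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus J',\qquad Z=\operatorname{diag}(1,-1,-1).
$$
Let $Y=PSO(2d+2s)$ or $PSp(2n+s)$. Take $\sigma=\operatorname{Ad}J$, $\tau=\operatorname{Ad}Z$ and $G=Y^\sigma\times(Y^\tau)^0$. Let $\mathfrak l=\mathfrak{so}(d)$ or $\mathfrak{sp}(n)$. Then
$$
N_0=\Big\{\tfrac12\begin{pmatrix}0&X\\X&0\end{pmatrix}\oplus0:X\in\mathfrak l\Big\},
$$
and the pair at $0$ is of group type. We obtain $\mathfrak a$ by taking $X\in\mathfrak t$, with standard coordinates $q_1,\dots,q_n$. Then $\sigma_q=\operatorname{Ad}J_q$, where
$$
J_q=\begin{pmatrix}-\sinh X&-\cosh X\\\cosh X&\sinh X\end{pmatrix}\oplus J'.\tag{5.1}
$$

The eigenvalues of $ZJ_q$ are $e^{\pm iq_j}$ and $-e^{\pm iq_j}$, together with $\pm i$ ($s$ times each) and, if $d$ is odd, $\pm1$. Computing its centralizer gives the walls:

* $q_i\pm q_j\in\pi\mathbb Z$, with $m_H=2$;
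* $q_j\in\pi\mathbb Z$, with $m_H=2$ (absent in the real case with $d$ even);
* $q_j\in\frac\pi2+\pi\mathbb Z$, with $m_H=2s+1$.

Define the character $\eta:Y^\sigma\to\{\pm1\}$ by $yJy^{-1}=\eta(y)J$. The stabilizer of the identity consists of the classes of the matrices
$$
\operatorname{diag}(g,\eta g,h),\qquad hJ'=\eta J'h,\tag{5.2}
$$
with $g\in SO(d)$ or $Sp(n)$. In the real case the determinant imposes $\eta^{d+s}=1$. The matrix (5.2) acts on $N_0$ as $\eta\operatorname{Ad}g$. So it lies in $K$ exactly when $\operatorname{Ad}g=\eta$ on $\mathfrak t$.

Let $U$ be a module of the adjoint group $L$, pulled back to $(Y^\tau)^0$ through the first block. Suppose that one of the following holds:

* $U^T=\mathbb Cv$;
* $\mathbb Cv$ is an eigenline and, in the real case, $d+s$ is even.

Then $V=\eta^i\boxtimes U$ has $V^K=\mathbb Cv$ for a suitable $i\in\{0,1\}$.

At a generic point of the wall $q_n=\frac\pi2$, the $\mathfrak l$-component of $\mathfrak g_q$ commutes with the regular element $\sinh X\in\mathfrak t$, by (5.1). It therefore kills $v$, so $\ell_H=0$ there. Theorem 2 gives
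$$
\mathcal H_n(\ell,\ell'+\tfrac12,s),
$$
where $\ell'=0$ by convention if $d$ is even.

For $d=4$, take the module of $SO(3)\times SO(3)$ with spins $(a,a)$. For $d=6$, take the module $S^{4a}\mathbb C^4$ of $PSO(6)=PSU(4)$. Both have a one-dimensional zero weight space with $\ell=a$. This gives (III) for $c\in\mathbb Z$. The case $b=c=\frac12$ follows from [EFK], since $D_2=A_1\times A_1$ and $D_3=A_3$.

The eigenlines of Lemma 4.1 give the first, third and fourth rows of (IV). In the third row $d=7$, so $c=s$ runs over the odd positive integers.

### 5.3. The second row of (IV)

Start from the real model with $d=5$ and $s=0$, but take
$$
Y=U(1)\cdot SO(10)\subset U(10),\qquad\sigma=\operatorname{Ad}J,\qquad\tau(y)=Z\bar yZ,\qquad G=Y^\sigma\times Y^\tau .
$$
This does not change $\mathfrak a$ or the walls. We have
$$
Y^\sigma=U(1)\cdot U(5),\qquad Y^\tau=\{\pm1\}\times\big(SO(5)^2\rtimes\langle iJ\rangle\big),\qquad K=\{\pm1\}\times(T\cup iJw_0T).
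$$
The involution $iJ$ exchanges the two factors $SO(5)$. The torus $T$ and the element $w_0=\operatorname{diag}(1,-1,1,-1,1)$ lie in the diagonal $SO(5)$.

For $c\in\mathbb Z_{\ge0}$, the formula $\chi(zg)=(z\det_{\mathbb C}g)^c$ defines a character of $Y^\sigma$. Let $S=V_{(2)}$ be the 14-dimensional module of $SO(5)$. Extend $S\boxtimes S$ to $Y^\tau$ by letting $-1$ act as $\chi(-1)$, and $iJ$ as $-\chi(iJ)$ times the flip. Put $V=\chi\boxtimes(S\boxtimes S)$.

Identify the weight spaces $S_\mu$ and $S_{-\mu}$ by $w_0$. Then $V^K=\bigoplus_\mu\Lambda^2S_\mu$. The zero weight of $S$ has multiplicity two and all other weights have multiplicity one. So $V^K=\Lambda^2S_0=\mathbb Cv$.

The vector $v$ is fixed by $w_0$ and lies in $\Lambda^2S=V_{(3,1)}\oplus V_{(1,1)}$. Since $w_0=-1$ on $V_{(1,1)}^T$, it lies in $V_{(3,1)}$. Equation (4.1) gives $(\ell,\ell')=(1,2)$.

On the wall $q_2=\frac\pi2$, let $\xi\in\mathfrak g_q$ equal $J_q$ on the sum of the second coordinate planes of the two copies of $E$, and zero on the complement. Its right component lies in $\mathfrak t\oplus\mathfrak t$ and kills $v$. Its left component is multiplication by $i$ on $\mathbb C^2\subset\mathbb C^5$, so $\xi v=2ic\,v$. Since $\xi$ has weights $\pm2$ on $N_H$, we get $\ell_H=c$. The reduced operator is $\mathcal H_2(1,\frac52,c)$.

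This completes the "if" part of Theorem 1.

## 6. Twisted points

Replacing $\sigma$ by $\sigma_p$ moves any point $p$ to the origin.

**Lemma 6.1.** Suppose the root system at $0$ is irreducible of rank $n=\dim\mathfrak a$. Suppose the pair at $0$ is of group type and twisted, with $\mathfrak l$ not of type $A$.

Then, up to a similarity of $\mathfrak a$, the walls and the pairs at all points are those of a standard model, apart from ideals acting trivially on the normal spaces. The group $K$ acts on these pairs through inner automorphisms of the model algebra $\mathfrak s$ that commute with $\operatorname{Ad}J$ and $\operatorname{Ad}Z$.

Moreover, for some $j\ge1$, the algebra $\mathfrak g$ has an ideal
$$
\mathfrak g'=\mathfrak s^{J}\oplus\mathfrak s^{\oplus(j-1)}\oplus\mathfrak s^{Z},\tag{6.1}
$$
in which $\mathfrak l$ is embedded diagonally and on which $K$ acts diagonally.

*Proof. Step 1: reduction to a simple algebra.* Since $N_0$ is irreducible, it lies in a minimal $\langle\sigma,\tau\rangle$-stable semisimple ideal $\mathfrak y'$. Join two simple factors of $\mathfrak y'$ by an edge whenever $\sigma$ or $\tau$ exchanges them. The resulting graph is an even cycle or a path.

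Suppose it is a cycle, and colour its vertices alternately. The two colour classes give $\theta_0$-stable ideals exchanged by $\tau$, so each contains one copy of $\mathfrak l$. As $Y$ is connected, $K$ preserves both ideals. This contradicts twistedness.

So the graph is a path with $j$ vertices. Identify all factors with one simple algebra $\mathfrak s$ along the edges. The two ends carry involutions $\tau_1,\sigma_1$ of $\mathfrak s$. Exchanging $\sigma$ and $\tau$ if necessary, we may assume that $\tau$ acts as $\tau_1$ on the first factor.

Elements of $\mathfrak a$ have the form $q=(X,-X,X,\dots)$. The automorphism $\theta_q$ permutes the factors cyclically, and $\theta_q^j$ acts on the first factor as $\tau_1\sigma_1e^{2j\operatorname{ad}X}$. Hence projection to the first factor identifies the $\mathfrak y'$-part of the pair at $q$ with the pair of $(\mathfrak s,\sigma_1,\tau_1)$ at $jX$.

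An element of $K$ commutes with $\sigma$ and $\tau$. So it acts on all factors by the same inner automorphism, which commutes with $\sigma_1$ and $\tau_1$. Each edge contributes a copy of $\mathfrak s$ to $\mathfrak g$, and each end contributes the fixed algebra of its involution.

*Step 2: identification of $\mathfrak s$.* The automorphism $\theta=\tau_1\sigma_1$ has finite order. Indeed, the Lie algebra of the closure of $\langle\theta\rangle$ is central in $\mathfrak s^\theta$ and lies in $N_0$, so it vanishes.

The algebra $\mathfrak s^\theta$ has two simple ideals, not of type $A$, that are exchanged by $\tau_1$. By Kac's classification [Hel, Ch. X, §5], its Dynkin diagram is a proper subdiagram of an affine diagram of $\mathfrak s$. No affine diagram of $D_4$ or of an exceptional algebra has a subdiagram with two such components.

For a special unitary algebra, the only possibility is $\mathfrak{so}(5)\oplus\mathfrak{sp}(2)$, acting on subspaces of dimensions $5$ and $4$. No automorphism exchanges these two ideals.

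Hence $\mathfrak s$ is orthogonal, other than $\mathfrak{so}(8)$, or symplectic. We can write $\sigma_1=\operatorname{Ad}S_1$ and $\tau_1=\operatorname{Ad}S_2$, for isometries with $S_i^2=\pm1$. The two ideals are the isometry algebras of the $\pm1$-eigenspaces of $g=S_2S_1$. Now
$$
S_2gS_2^{-1}=S_1^2S_2^2\,g^{-1}.
$$
Since $S_2$ exchanges the two eigenspaces, $S_1^2S_2^2=-1$.

Exchanging $\sigma_1$ and $\tau_1$ replaces $\theta_q$ by $\theta_{-q}^{-1}$, and changes the pairs only by $K$-equivariant isomorphisms. So we may assume $S_1^2=-1$ and $S_2=\pm Z$ for a standard model.

The section of that model meets every orbit, so $(S_1,Z)$ is conjugate to some $(J_q,Z)$. The eigenvalue list in §5.2 shows that two ideals of rank $n$ require $q\in\pi\mathbb Z^n$. For such $q$, conjugation by $\operatorname{diag}(1,\cosh X,1)$ takes $(J_q,Z)$ to $(J,Z)$. ∎

**Lemma 6.2.** In Lemma 6.1, suppose that $\mathfrak l=\mathfrak{so}(7)$ and $U=V_{(3,3)}$. Then $k_H-\frac12$ is an odd integer on the wall $H=\{q_3=\frac\pi2\}$.

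*Proof.* Here $d=7$ and $k_H-\frac12=s+\ell_H$. Elements of $K$ act by matrices in $SO(14+2s)$ that commute with $J$ and $Z$ up to sign. Such a matrix exchanges the two copies of $\mathfrak l$ exactly when it anticommutes with $ZJ$.

**Case $s>0$.** The eigenspaces of $Z$ have different dimensions, so these matrices commute with $Z$. They have the form (5.2) with $g\in O(7)$, and their determinant is $\eta^{7+s}$. Twistedness means that $\eta=-1$ occurs. Hence $s$ is odd, and it remains to show that $\ell_H$ is even.

Let $\xi$ be the rotation generator of the third coordinate plane in the first copy of $E$. By (5.1), it belongs to the stabilizer algebra of $H$. The group $K$ acts on $\xi$ by $\eta$. Inside the stabilizer algebra of $(0,0,\frac\pi2)$, the element $\xi$ commutes with the subalgebra $\mathfrak{so}(5)\subset\mathfrak l$ that fixes the line $q_1=q_2=0$.

Let $U'$ be the $\mathfrak{so}(5)$-module generated by $v$. The spins are $(1,2)$, so Lemma 3.3 and Proposition 4.2 give $U'=V_{(3,1)}$. This weight is wide. So the other eigenspace of $w_0$ in $U'$ has dimension at least two, and $K$ acts on it by $\eta$.

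If $\xi v\ne0$, then $\xi$ is injective on $U'$ and maps that eigenspace into $V^K$. This contradicts $\dim V^K=1$. Therefore $\xi v=0$.

The element $\exp(\pi\xi)$ sends the normal $\nu$ of $H$ to $-\nu$. Hence the spherical harmonic of §2 satisfies $\Phi(-\nu)=\Phi(\nu)\neq0$, and $\ell_H$ is even.

**Case $s=0$.** We show that this case cannot occur. An orthogonal matrix anticommuting with $J$ has determinant $(-1)^7$. So $K$ commutes with $J$, and some element of $K$ anticommutes with $Z$. That element exchanges the two summands of $\mathfrak s^Z=\mathfrak{so}(7)\oplus\mathfrak{so}(7)$.

Let $C\subset K$ be the kernel of the action on $N_0$. A matrix commuting with $J$ and $N_0$ is scalar, so $C$ centralizes $\mathfrak g'$. Thus $V^C$ is a module both for $\mathfrak g'$ and for $\bar G=SO(7)\times\{\pm1\}$. Every mixed constituent contains a nonzero $\bar K$-fixed vector. Consequently:

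> $(**)$ $U$ is the only mixed $\mathfrak l$-constituent of $V^C$, and it occurs once.

We claim that $V_{(2)}\otimes U$ has no pure constituent. If $V_\mu$ were one, then $U$ would occur in $V_{(2)}\otimes V_\mu$, so $(3,3,0)-\mu$ would be a weight of $V_{(2)}$. By (Z2), this leaves only $\mu=(2,2)$. But the weight $(3,3,0)$ has multiplicity one in $V_{(2)}\otimes V_{(2,2)}$, and it already occurs in the constituent $V_{(4,2)}$. This proves the claim.

In any of the first $j$ summands of (6.1), let $\mathfrak b\cong\mathfrak{su}(7)$ be the derived algebra of the centralizer of $J$. Write $\mathfrak b=\mathfrak{so}(7)\oplus\mathfrak p$, where $\mathfrak p_{\mathbb C}\cong V_{(2)}$. The claim and $(**)$ give $\mathfrak pU\subset U$. As $\mathfrak p$ generates $\mathfrak b$, we get $\mathfrak bU\subset U$.

So $U$ is a module for $\mathfrak b\oplus\mathfrak l'$, where $\mathfrak l'$ is the projection of $\mathfrak l$ to the other summands. A tensor product of two nontrivial $\mathfrak{so}(7)$-modules is reducible. Hence either $\mathfrak b$ kills $U$, or $U$ is the restriction of an irreducible $\mathfrak{su}(7)$-module.

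An $\mathfrak{su}(7)$ highest weight $\mu$ restricts to $(\mu_1-\mu_7,\mu_2-\mu_6,\mu_3-\mu_5)$. So the second alternative requires $\mu=t\varpi_2+(3-t)\varpi_5$ with $0\le t\le3$. These modules have dimension $1176$ or $3360$, whereas $\dim U=825$. Therefore each $\mathfrak b$ kills $U$.

Let $M$ be the $\mathfrak s^Z$-module generated by $U$. Each $\mathfrak b$ kills $M$, so $\mathfrak l$ acts on $M$ as the diagonal of $\mathfrak{so}(7)\oplus\mathfrak{so}(7)$. By $(**)$, $M$ is irreducible. It is also $K$-stable, so $M=V_\mu\boxtimes V_\mu$ for some $\mu$.

The entries of $2\mu$ all have the same parity, so the constituent $V_{2\mu}$ differs from $U$ and must be pure. Since $U\subset M$, we have $2\mu_1+2\mu_2\ge6$. By (Z2), $\mu=(t)$ with $t\ge3$. But then $M$ also contains the mixed module $V_{(2t-1,1)}$. This contradicts $(**)$. ∎

## 7. Necessity in Theorems 1 and 3

Suppose $\mathcal H_n(a,b,c)$ is realizable. The two potentials are meromorphic, so we may compare all their poles. By Theorem 2, the three kinds of poles are walls with $k_H=a+1$, $b+\frac12$ and $c+\frac12$. Hence $2a,2b,2c\in\mathbb Z$. Every other wall has $m_H=2$.

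If $a=0$, or if $n=2$ and $a\notin\mathbb Z$, we are in case (II). Two cases remain.

**Case 1: $n\ge3$ and $a\notin\mathbb Z$.** At a generic point of $q_1=q_2=q_3$, the root system has rank two. Exactly three of its walls are poles. They meet at angles $\pi/3$ and have odd multiplicity. So the system is $A_2$ or $G_2$.

Type $G_2$ is excluded by (S2), since the other three walls would have multiplicity two. Lemma 3.2 gives $a=\pm\frac12$, which is case (II).

The same argument proves necessity in Theorem 3. Together with [EFK] and §5.1, this proves Theorem 3.

**Case 2: $n\ge2$ and $a$ is a positive integer.** Assume that neither (I) nor (III) holds. After exchanging $b$ and $c$ if necessary, we have $b\notin\mathbb Z$, and $b\ge\frac32$ if $n\le3$.

All walls through the origin then have even multiplicity. The poles among them form the arrangement $B_n$, or the arrangement $D_n$ with $n\ge4$. They are a union of orbits of the Weyl group at the origin. So this Weyl group is irreducible, of type $B_n$, $D_n$ or $F_4$. By (S3), the pair at the origin is of group type.

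We have $\ell_H=a\ge1$ on the walls $q_i=\pm q_j$. If $n=2$, we have $\ell_H\ge1$ on every wall through the origin. So $U$ is neither trivial nor the vector module of $B_n$. By (Z1) and Lemma 3.3, the origin is twisted.

Lemma 6.1 now shows that $\mathfrak l$ is of type $B_n$, $C_n$ or $D_n$, and that some wall has odd multiplicity. On that wall $k_H\notin\mathbb Z$. Since $a+1$ and $b+\frac12$ are integers, we must have $k_H=c+\frac12$. Hence $c\in\mathbb Z$.

It remains to apply Lemma 3.3 and Proposition 4.2.

* **$n=2$.** The pair $(a,b-\frac12)$ is $(\ell,\ell')$ or $(\ell',\ell)$ for an eigenline of $B_2$. So $(a,b)$ is $(1,\frac32)$, $(2,\frac32)$ or $(1,\frac52)$.
* **$n=3$.** Here $(a,b-\frac12)=(\ell,\ell')$ with $\ell'\ge1$, which gives the same three pairs. The pair $(1,\frac52)$ requires $\mathfrak l=\mathfrak{so}(7)$ and $U=V_{(3,3)}$. Then $c$ is odd by Lemma 6.2.
* **$n\ge4$.** For $4\le r\le n$, take a point near the origin whose root system is the standard rank $r$ subsystem of the same type. Its pair is again of group type. The choice $r=4$ excludes type $B$, and gives $a=1$, $b=\frac12$ in types $C$ and $D$. The choice $r=6$ excludes $n\ge6$.

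In each case we are in (IV). This completes the proof of Theorem 1. ∎
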